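\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Missing areas of triangles]{Missing areas of triangles in planes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that $q+1$ points of $\F_q^2$ need not determine all nonzero areas of triangles, contrary to a conjecture of Iosevich, Rudnev and Zhai. For every $q=p^n$ with $n\geq 2$, $p\neq 3$ and $q\neq 8$, there is a set of $(1+\frac1p)q$ points spanning no triangle of area $1$. If $q$ is a power of $4$, a set of $\frac32 q$ points can miss a quarter of all areas.

For triangles with a prescribed vertex, the optimal exponent for Cartesian products over general finite fields is determined. If $q$ is a fourth power, there is a set $A\subset\F_q$ of size $(\frac12-o(1))q^{\frac34}$ such that neither $AA-AA$ nor $AA+AA$ contains $1$. This refutes the conjecture of Hart and Iosevich that $|A|\geq C_\epsilon q^{\frac12+\epsilon}$ forces $AA+AA\supseteq\F_q^*$, and shows that their exponent $\frac34$ cannot be lowered.
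\end{abstract}

\maketitle

\section{Introduction}

\vskip.125in

A recurring problem in geometric combinatorics is to decide how many points a set must have before a prescribed configuration is bound to occur in it. The book \cite{BMP} surveys many problems of this kind, and triangles classified by area are among the oldest. In the real plane, Pinchasi (\cite{Pi}) confirmed the prediction of Erd\H os, Purdy and Straus (\cite{EPS}) that $N$ points, not all on a line, span triangles of at least $\lfloor\frac{N-1}{2}\rfloor$ different nonzero areas. Arithmetic progressions on two parallel lines attain this bound.

\vskip.125in

Over a finite field $\F_q$, where the subject has grown rapidly since the work of Bourgain, Katz and Tao (\cite{BKT}), one can ask that \emph{every} nonzero value occur. Fourier analysis typically guarantees this above some size, while lines and subfields provide obstructions of a much smaller size. It has often been conjectured that these simple obstructions mark the true threshold. We disprove two such conjectures, both concerning areas.

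Following \cite{IRZ}, we call $\det(x-z,y-z)$ the area of the ordered triple $(x,y,z)$ of points of $\F_q^2$. For $E\subseteq\F_q^2$ and $z\in E$, put
\begin{equation}\label{defs}
V_2^z(E)=\{\det(x-z,y-z):\,x,y\in E\}\setminus\{0\},\qquad V_2(E)=\bigcup_{z\in E}V_2^z(E).
\end{equation}
Reordering the vertices changes the area at most by a sign, and both sets in (\ref{defs}) are closed under negation. We write $\F_q^*=\F_q\setminus\{0\}$.

Iosevich, Rudnev and Zhai (\cite{IRZ}) proved that $|V_2(E)|\geq\frac{q-1}{2}$ as soon as $|E|>q$. A line shows that the hypothesis cannot be weakened. They conjectured (\cite[Remark 2]{IRZ}) that for every $q$,
\begin{equation}\label{conjIRZ}
|E|\geq q+1\qquad\Longrightarrow\qquad V_2(E)=\F_q^*.
\end{equation}
Lund and Saraf (\cite{LS}) then showed that $(1+\epsilon)q$ points give at least $c_\epsilon q$ areas at a single vertex, where $c_\epsilon>0$ and $c_\epsilon\to1$ as $\epsilon\to\infty$. They asked for the least number of points forcing all areas, and noted that they knew of no set of more than $q+1$ points missing one.

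\vskip.125in

The second conjecture concerns a prescribed vertex. If $0\in A\subseteq\F_q$ and $E=A\times A$, the areas of triangles with a vertex at the origin form the set $AA-AA$, and the dot products form the set $AA+AA$, where
$$AA\pm AA=\{ab\pm cd:\,a,b,c,d\in A\}.$$
Hart and Iosevich (\cite{HI}) proved in 2007 that for every $A\subseteq\F_q$,
\begin{equation}\label{HIthm}
|A|>q^{\frac34}\qquad\Longrightarrow\qquad AA+AA\supseteq\F_q^*.
\end{equation}
A subfield shows that $q^{\frac12}$ elements do not suffice, and they conjectured that for every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\begin{equation}\label{conjHI}
|A|\geq C_\epsilon q^{\frac12+\epsilon}\qquad\Longrightarrow\qquad AA+AA\supseteq\F_q^*.
\end{equation}
The conjecture is stated in this form, with zero excluded, in \cite{HIKR} and \cite{CEHIK}. Some support for it comes from a theorem of Glibichuk and Rudnev (\cite{GR}), by which sums of ten products cover $\F_q$ once $|A|>q^{\frac12}$.

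\subsection{Statement of results:}

Our main theorem gives counterexamples to both (\ref{conjIRZ}) and (\ref{conjHI}).

\begin{theorem}\label{main}
Let $\F_q$ be a finite field of characteristic $p$.

\vskip.125in

i) Suppose that $q=p^n$ with $n\geq2$, $p\neq3$ and $q\neq8$. Then there is a set $E\subset\F_q^2$, lying on three parallel lines, with
$$|E|=q+\frac qp\qquad\mbox{and}\qquad 1\notin V_2(E).$$
Moreover, $V_2(E)$ omits at least $q/p^4$ elements of $\F_q^*$, and at least $q/p^2$ if $n$ is even.

\vskip.125in

ii) Suppose that $q=r^{2m}$, where $r$ is a power of $p$ and $m\geq2$. Then there is a set $A\subset\F_q$, containing $0$, with
$$|A|>\frac{(r-1)(r^m-2r-1)}{2},$$
such that $1\notin V_2^0(A\times A)$ and $1\notin AA+AA$.
\end{theorem}

\begin{remark}
The sets in part i) have at least $q+2$ points, so they are examples of the kind sought in \cite{LS}. In a fixed characteristic they exceed the conjectured threshold by a constant factor and still miss a positive proportion of the areas. Thus (\ref{conjIRZ}) fails even if one asks only for $(1-o(1))q$ areas. For $q=4^k$ we get
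$$|E|=\frac{3q}{2},\qquad |V_2(E)|\leq\frac{3q}{4}-1,$$
so the proportion $\frac12$ in the theorem of \cite{IRZ} cannot be raised beyond $\frac34$.
\end{remark}

\vskip.125in

The construction in part i) is exactly optimal for sets on three parallel lines. The next theorem shows this, and also explains why prime fields and characteristic $3$ are left out.

\begin{theorem}\label{three}
Suppose that $E\subset\F_q^2$ is contained in the union of three distinct parallel lines and $V_2(E)\neq\F_q^*$. Then $|E|\leq q+\frac qp$, where $p$ is the characteristic. If $q$ is a prime or a power of $3$, then $|E|\leq q$.
\end{theorem}

For fixed $m$ and large $r$, the set in part ii) of Theorem \ref{main} has about $\frac12q^{\frac12+\frac1{2m}}$ elements. When $m=2$, this meets the Fourier bound (\ref{HIthm}) up to a factor of $2$.

\begin{corollary}\label{sharp}
Let $q\to\infty$ through fourth powers of prime powers.

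\vskip.125in

i) The largest size of a set $A\subseteq\F_q$ with $AA+AA\not\supseteq\F_q^*$ lies between $(\frac12-o(1))q^{\frac34}$ and $q^{\frac34}$. In particular, (\ref{conjHI}) is false for every $\epsilon<\frac14$, in every characteristic.

\vskip.125in

ii) There is a set $A\subset\F_q^*$ of size $(\frac14-o(1))q^{\frac34}$ such that $AA+AA$ omits at least $(\frac12-o(1))q^{\frac34}$ elements of $\F_q$. For any subset of $\F_q^*$ of this size, the number of omitted elements is $O(q^{\frac34})$.

\vskip.125in

iii) There is a set $A\subset\F_q^*$ of size $(\frac13-o(1))q^{\frac34}$ such that $a+b=cd$ has no solution with $a,b,c,d\in A$.
\end{corollary}

\begin{remark}
Gyarmati and S\'ark\"ozy (\cite{GS}) proved that the equations $ab+1=cd$ and $a+b=cd$ are solvable in any $A\subseteq\F_q$ with $|A|>Cq^{\frac34}$, for an absolute constant $C$. By part ii) of Theorem \ref{main} and part iii) of Corollary \ref{sharp}, this exponent is optimal for both equations, even with all four variables drawn from one set.
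\end{remark}

\begin{remark}
The closest earlier counterexample that we know of is due to Murphy and Petridis (\cite{MP}), who used subfields to construct sets of $q^{\frac43}$ points in $\F_q^2$ missing a distance.

The geometric fact behind part ii) of Theorem \ref{main}, Lemma \ref{cap} below, is classical. For $m=2$ it says that a certain orbit of a subgroup of a Singer group, which is an elliptic quadric in the projective $3$-space over $\F_r$, has no three collinear points; see Ebert (\cite{Eb}). What is new is its application to (\ref{conjHI}).
\end{remark}

\begin{remark}
Both constructions need a proper subfield, and we do not settle either conjecture for prime $q$. We also leave (\ref{conjIRZ}) undecided for powers of $3$ and for $q=8$, and we do not know whether $Cq$ points, with $C$ absolute, always determine all areas. Our examples do not contradict the weaker form of (\ref{conjHI}) that asks only for $|AA+AA|=\Omega(q)$.
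\end{remark}

\vskip.25in

\section{Proof of part i) of Theorem \ref{main}}

\vskip.125in

The area of a triangle with one vertex on each of three parallel lines is a linear form in the positions of the vertices. Three intervals in $\F_p$ of total size $p+1$ can have a sumset that omits one value. In a prime field this does not help, because both $1$ and $-1$ must be omitted. In an extension field we can pull the intervals back by a linear functional that sends both of these values to $0$. The lines must then be positioned so that triangles with two vertices on the same line also avoid the area $1$.

\subsection{Triangles on three parallel lines}\label{lines}

Let $c_1,c_2,c_3\in\F_q$ be distinct, let $l_i=\{c_i\}\times\F_q$, and set
$$d_1=c_3-c_2,\qquad d_2=c_1-c_3,\qquad d_3=c_2-c_1.$$
These are nonzero, so every $E\subseteq l_1\cup l_2\cup l_3$ can be written as
\begin{equation}\label{param}
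E=\bigcup_{i=1}^3\left\{\left(c_i,\frac{b}{d_i}\right):\,b\in B_i\right\},\qquad B_1,B_2,B_3\subseteq\F_q,
\end{equation}
and then $|E|=|B_1|+|B_2|+|B_3|$.

\begin{lemma}\label{areas}
Let $E$ be given by (\ref{param}), and let $\{i,j,k\}=\{1,2,3\}$.

\vskip.125in

a) The areas of triangles in $E$ with one vertex on each line form the set $\pm(B_1+B_2+B_3)$.

\vskip.125in

b) If $B_j\neq\emptyset$, the areas of triangles in $E$ with two vertices on $l_i$ and one on $l_j$ form the set $\frac{d_k}{d_i}(B_i-B_i)$.
\end{lemma}

\begin{proof}
The triple $(c_1,y_1),(c_2,y_2),(c_3,y_3)$ has area
$$(c_1-c_3)(y_2-y_3)-(c_2-c_3)(y_1-y_3)=d_1y_1+d_2y_2+d_3y_3,$$
which gives a). A triangle with vertices $(c_i,y),(c_i,y')$ and a third vertex on $l_j$ has area
$$\pm(c_i-c_j)(y-y')=\pm d_k(y-y').$$
Since $B_i-B_i$ is closed under negation, b) follows.
\end{proof}

Any other triangle in $E$ lies on one of the lines and has area zero.

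\subsection{Choice of a linear functional}\label{functional}

Let $p\neq3$, and put
$$s=\left\lceil\frac{p+1}{3}\right\rceil,\qquad J=\{s,s+1,\ldots,p-s\}\subset\F_p.$$
Thus $J$ is the complement of $\{-(s-1),\ldots,s-1\}$ in $\F_p$. In particular, $J=-J$ and $0\notin J$. As $3$ does not divide $p$, we have $s\leq\frac{p+2}{3}$, and hence
\begin{equation}\label{Jsize}
|J|=p-2s+1\geq\frac{p-1}{3}>0.
\end{equation}

\begin{lemma}\label{T}
Let $q=p^n$ with $n\geq2$, $p\neq3$ and $q\neq8$. There are an element $\xi\in\F_q\setminus\F_p$ and an $\F_p$-linear map $T:\F_q\to\F_p$ such that
\begin{equation}\label{Tcond}
T(1)=0,\qquad T(\xi)\in J,\qquad T\left(\frac1\xi\right)\in J,\qquad T\left(\frac1{1+\xi}\right)\in J.
\end{equation}
If $n$ is even, one can take $\xi\in\F_{p^2}$.
\end{lemma}

\begin{proof}
The values of $T$ may be prescribed freely on any $\F_p$-linearly independent set. There are three cases.

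\medskip

\emph{Case 1: $n$ is even.} We claim that there are $a,b\in J$ such that
$$X^2+X+\frac ab$$
is irreducible over $\F_p$. For $p=2$ take $a=b=1$. For odd $p$ we need the discriminant $1-4a/b$ to be a nonsquare. For $p=5$ and $p=11$ take $a=b$, which gives the nonsquare $-3$. For $p=7$ and $p=13$ take $a=-b$, which gives the nonsquare $5$.

Now let $p\geq17$, let $\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$, and consider
$$\Sigma=\sum_{a,b\in J}\eta\left(1-\frac{4a}{b}\right)=\sum_{b\in J}\eta(b)\sum_{a\in J}\eta(b-4a).$$
Recall that $\sum_{b\in\F_p}\eta(b-u)\eta(b-v)$ equals $p-1$ if $u=v$, and $-1$ otherwise. By the Cauchy--Schwarz inequality,
$$\Sigma^2\leq|J|\sum_{b\in\F_p}\left(\sum_{a\in J}\eta(b-4a)\right)^2=|J|^2(p-|J|)<p|J|^2.$$
At most $|J|$ of the terms of $\Sigma$ vanish. If none were equal to $-1$, we would have $\Sigma\geq|J|^2-|J|$, and therefore $|J|<\sqrt p+1$. However, (\ref{Jsize}) and $p\geq17$ give
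$$|J|\geq\frac{(\sqrt p-1)(\sqrt p+1)}{3}>\sqrt p+1.$$
This proves the claim.

Let $\xi\in\F_{p^2}\subseteq\F_q$ be a root of the irreducible polynomial just found. Then $\xi(1+\xi)=-a/b$, so
$$\frac1\xi=-\frac ba(1+\xi),\qquad\frac1{1+\xi}=-\frac ba\,\xi.$$
Choose $T$ with $T(1)=0$ and $T(\xi)=a$. The other two values in (\ref{Tcond}) both equal $-b\in J$.

\medskip

\emph{Case 2: $n=3$.} Here $p\geq5$. The polynomial $g(X)=X^3+2X^2$ takes the same value at $0$ and $-2$, so some $c\in\F_p$ is not a value of $g$ on $\F_p$. Since $g(0)=0$ and $g(-1)=1$, we have $c\neq0,1$. The cubic $g(X)-c$ has no root in $\F_p$, so it is irreducible and has a root $\xi\in\F_q$. The equation $\xi^3+2\xi^2=c$ yields
$$\frac1\xi=\frac{\xi^2+2\xi}{c},\qquad\frac1{1+\xi}=\frac{\xi^2+\xi-1}{c-1}.$$
Take any $a\in J$ and define $T$ by
$$T(1)=0,\qquad T(\xi)=a,\qquad T(\xi^2)=(c-2)a.$$
The other two values in (\ref{Tcond}) both equal $a$.

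\medskip

\emph{Case 3: $n\geq5$ is odd.} Let $\xi$ have degree $n$ over $\F_p$. Multiplication by $\xi(1+\xi)$ takes the four elements $1,\xi,\frac1\xi,\frac1{1+\xi}$ to the values at $\xi$ of
$$X+X^2,\qquad X^2+X^3,\qquad 1+X,\qquad X.$$
These polynomials are linearly independent and have degree less than $n$. Hence the four elements are linearly independent over $\F_p$, and we may prescribe their images so that (\ref{Tcond}) holds.
\end{proof}

\subsection{Combining the lines (section \ref{lines}) and the functional (section \ref{functional})}

We can now prove part i) of Theorem \ref{main}.

\begin{proof}
Take $\xi$ and $T$ from Lemma \ref{T}, and let $(c_1,c_2,c_3)=(\xi,-1,0)$. Then
$$(d_1,d_2,d_3)=(1,\,\xi,\,-1-\xi).$$
The six ratios $d_i/d_k$ with $i\neq k$ are
$$\xi,\qquad-1-\xi,\qquad\frac1\xi,\qquad-1-\frac1\xi,\qquad-\frac1{1+\xi},\qquad-1+\frac1{1+\xi}.$$
They all lie in the $\F_p$-span $U$ of $1,\xi,\frac1\xi,\frac1{1+\xi}$. By (\ref{Tcond}) and $J=-J$,
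\begin{equation}\label{ratios}
T\left(\frac{d_i}{d_k}\right)\in J\qquad\mbox{for all }i\neq k.
\end{equation}

As $3\leq p+1\leq3s$, there are integers $s_1,s_2,s_3$ between $1$ and $s$ with sum $p+1$. Consider the following intervals in $\F_p$:
$$I_1=\{1,\ldots,s_1\},\qquad I_2=\{0,\ldots,s_2-1\},\qquad I_3=\{0,\ldots,s_3-1\}.$$
They satisfy
\begin{equation}\label{intervals}
I_1+I_2+I_3=\{1,\ldots,p-1\},\qquad(I_i-I_i)\cap J=\emptyset\quad(i=1,2,3).
\end{equation}
Let $B_i=T^{-1}(I_i)$, and define $E$ by (\ref{param}). Since $T\neq0$, each of its fibres has $q/p$ elements, so
$$|E|=(s_1+s_2+s_3)\frac qp=q+\frac qp.$$

We show that $E$ misses every area in the set
$$\Lambda=\{\lambda\in\F_q:\,T(\lambda u)=T(u)\mbox{ for all }u\in U\}.$$
Clearly $1\in\Lambda$, and $0\notin\Lambda$ because $T(\xi)\neq0$. Let $\lambda\in\Lambda$. Then $T(\pm\lambda)=0$, so by (\ref{intervals}) neither $\lambda$ nor $-\lambda$ belongs to $B_1+B_2+B_3$. For $i\neq k$, (\ref{ratios}) gives $T(\lambda d_i/d_k)\in J$. By (\ref{intervals}) again, $\lambda d_i/d_k\notin B_i-B_i$. Lemma \ref{areas} now shows that $\lambda\notin V_2(E)$.

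Finally, $\Lambda-1$ is a subspace of $\F_q$ defined by $\dim U$ linear equations over $\F_p$, so $|\Lambda|\geq q/p^{\dim U}$. We always have $\dim U\leq4$. For even $n$ we took $\xi\in\F_{p^2}$, and then $\dim U=2$. Part i) of Theorem \ref{main} follows.
\end{proof}

\begin{remark}
The smallest case can be checked by hand. With $\F_4=\{0,1,\omega,\omega^2\}$, the construction gives the six points
$$(0,0),\quad(0,\omega),\quad(1,0),\quad(1,\omega^2),\quad(\omega,\omega),\quad(\omega,\omega^2).$$
Each of the twenty triangles they span has area $\omega$ or $\omega^2$.
\end{remark}

\vskip.125in

\section{Proof of part ii) of Theorem \ref{main}}\label{pinned}

\vskip.125in

Let $q=r^{2m}$ with $m\geq2$, and write $\bar x=x^{r^m}$ for the conjugate of $x\in\F_q$ over $\F_{r^m}$. Define the multiplicative groups
$$H=\{x\in\F_q^*:\,x\bar x\in\F_r\},\qquad H_0=H\cap\F_{r^2}.$$
The norm $x\mapsto x\bar x$ maps $\F_q^*$ onto $\F_{r^m}^*$ with kernel of order $r^m+1$. Hence
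\begin{equation}\label{Hsize}
|H|=(r-1)(r^m+1),\qquad|H_0|\leq r^2-1.
\end{equation}
Note that $-1\in H_0$. The quotient $H/H_0$ is cyclic. Let $N$ be its order, and fix a surjective homomorphism
$$\pi:H\to\Z/N\Z$$
with kernel $H_0$. The key property of $H$ is that a three-term additive relation can hold only within a single coset of $H_0$.

\begin{lemma}\label{cap}
If $x,y,z\in H$ and $x+y=z$, then $\pi(x)=\pi(y)=\pi(z)$.
\end{lemma}

\begin{proof}
Let $w=x/z$. Both $w$ and $1-w=y/z$ lie in $H$. Therefore $w\bar w\in\F_r$, and also
$$w+\bar w=1+w\bar w-(1-w)(1-\bar w)\in\F_r.$$
So $w$ is a root of the quadratic polynomial $X^2-(w+\bar w)X+w\bar w$ over $\F_r$, and thus $w\in\F_{r^2}$. It follows that $w$ and $1-w$ both lie in $H_0$, as required.
\end{proof}

\begin{lemma}\label{transfer}
Let $S\subseteq\Z/N\Z$ and $A=\pi^{-1}(S)\cup\{0\}$. Then $AA+AA=AA-AA$, and
$$(AA+AA)\cap H\subseteq\pi^{-1}(S+S).$$
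\end{lemma}

\begin{proof}
The first assertion holds because $-1\in H_0$, so that $A=-A$. For the second, observe that every nonzero element of $AA$ lies in $\pi^{-1}(S+S)$. Let $z=x+y\in H$ with $x,y\in AA$. If one of $x,y$ is zero, then $z$ is itself a nonzero element of $AA$. Otherwise $x,y\in H$, and Lemma \ref{cap} gives $\pi(z)=\pi(x)\in S+S$.
\end{proof}

We now deduce part ii) of Theorem \ref{main}.

\begin{proof}
Apply Lemma \ref{transfer} with $S=\{1,\ldots,\lfloor\frac{N-1}{2}\rfloor\}$. We have $1\in H$ and $\pi(1)=0\notin S+S$. Hence $1$ belongs neither to $AA+AA$ nor to $AA-AA$, and the latter set contains $V_2^0(A\times A)$. By (\ref{Hsize}),
$$|A|=1+|H_0|\left\lfloor\frac{N-1}{2}\right\rfloor>\frac{|H|}{2}-|H_0|\geq\frac{(r-1)(r^m-2r-1)}{2}.$$
Theorem \ref{main} is proved.
\end{proof}

\vskip.125in

\section{Proof of Theorem \ref{three}}

\vskip.125in

We use Kneser's theorem (\cite{Kn}; see also \cite[Chapter 5]{TV}). It states that if $X,Y$ are nonempty subsets of a finite abelian group and $G$ is the group of translations preserving $X+Y$, then
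$$|X+Y|\geq|X|+|Y|-|G|.$$

\begin{proof}
After a linear map of determinant $1$, we may assume that $E$ has the form (\ref{param}). Fix $\lambda\in\F_q^*\setminus V_2(E)$. If at most one of the sets $B_i$ is nonempty, then $|E|\leq q$. So suppose that at least two are nonempty.

By part b) of Lemma \ref{areas}, for each $i$ there is a nonzero $t$ with $B_i\cap(B_i+t)=\emptyset$. Then $B_i$ has at most $\lfloor p/2\rfloor$ elements in each coset of $t\F_p$, whence
$$|B_i|\leq\left\lfloor\frac p2\right\rfloor\frac qp.$$
This gives $|E|\leq q$ if one of the $B_i$ is empty, and also if $p=3$.

It remains to consider three nonempty sets. Let $B=B_1+B_2+B_3$, and let $G$ be the group of translations preserving $B$. Every translation preserving $B_1+B_2$ belongs to $G$, so two applications of Kneser's theorem yield
\begin{equation}\label{kneser}
|B|\geq|B_1|+|B_2|+|B_3|-2|G|=|E|-2|G|.
\end{equation}
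By part a) of Lemma \ref{areas}, $B$ contains neither $\lambda$ nor $-\lambda$. Thus $G$ is a proper additive subgroup of $\F_q$, and $|B|\leq q-|G|$. Now (\ref{kneser}) gives
$$|E|\leq q+|G|\leq q+\frac qp.$$
If $q$ is prime, it is odd, since there are three distinct parallel lines. In that case $|G|=1$ and $|B|\leq q-2$, so (\ref{kneser}) gives $|E|\leq q$.
\end{proof}

\vskip.125in

\section{Proof of Corollary \ref{sharp}}

\begin{proof}
Let $q=r^4$. Part i) follows from (\ref{HIthm}) and part ii) of Theorem \ref{main} with $m=2$. For the other parts we keep the notation of section \ref{pinned}. By (\ref{Hsize}), we have $|H|=(1-o(1))q^{\frac34}$ and $N\to\infty$.

For part ii), take $S=\{1,\ldots,\lfloor N/4\rfloor\}$ and $A=\pi^{-1}(S)$. Then $|A|=(\frac14-o(1))|H|$ and $|S+S|\leq N/2$. By Lemma \ref{transfer}, $AA+AA$ omits at least half of $H$.

To bound the number of omitted elements from above, we use the estimate in \cite[section 3.1]{IRZ}. If $F\subseteq\F_q^2\setminus\{0\}$ has at most $\mu$ points on each line through the origin, and $\nu(t)$ counts the pairs $(x,y)\in F\times F$ with $x\cdot y=t$, then
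$$\sum_t\nu^2(t)\leq\frac{|F|^4}{q}+q\mu|F|^2.$$
For any nonempty $A\subseteq\F_q^*$ we may take $F=A\times A$ and $\mu=|A|$. Since $\sum_t\nu(t)=|A|^4$, this gives
$$\sum_t\left(\nu(t)-\frac{|A|^4}{q}\right)^2\leq q|A|^5.$$
Each $t\notin AA+AA$ contributes $|A|^8/q^2$ to the left-hand side. Hence there are at most $q^3/|A|^3$ such $t$, which is $O(q^{\frac34})$ when $|A|=\Omega(q^{\frac34})$.

For part iii), take $S=\{j:\,N/3<j<2N/3\}$ and $A=\pi^{-1}(S)$. Then $|A|=(\frac13-o(1))|H|$, and $S$ is disjoint from $S+S$ in $\Z/N\Z$. If $a+b=cd$ with $a,b,c,d\in A$, Lemma \ref{cap} would give $\pi(a)=\pi(c)+\pi(d)$, which is impossible.
\end{proof}

\vskip.25in

\end{document}
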